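\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Koszul Blowup Algebras of Truncations]{Koszul Blowup Algebras of Truncations of Complete Intersections}
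\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 13D02, 16S37}

\begin{abstract}
Let $I$ be the truncation in degree $d$ of a complete intersection of forms of degrees $d_1\ge \dots\ge d_r$. We give the defining equations of the Rees algebra $\R(I)$ and of the special fiber ring $\F(I)$ for every $r$ and every $d\ge d_1$, and we prove that $\R(I)$ is Koszul if and only if $d\ge d_1+\dots+d_r-r+1$. For forms of equal degree in characteristic zero we determine exactly when $\F(I)$ is Koszul. This settles a problem of Conca, Herzog, Trung, and Valla. The bound they expected fails over every field when $r\ge4$, and the Koszul property of $\F(I)$ is neither monotone in $d$ nor independent of the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ generated by forms of one degree in $R=k[x_1,\dots,x_n]$ defines a rational map between projective spaces. The Rees algebra $\R(I)=R[It]$ is the coordinate ring of its graph, and the special fiber ring $\F(I)=\R(I)\otimes_R k$ is that of its image. One would like to know the equations of these two blowup algebras and, when the equations are quadrics, whether the algebras are Koszul, that is, whether $\Tor_i(k,k)$ is concentrated in degree $i$ for all $i$.

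We study both questions for truncations of complete intersections. Let $J$ be generated by a regular sequence of $r\ge2$ forms of degrees $d_1\ge\dots\ge d_r$, and let $I=J_{\ge d}$ with $d\ge d_1$. Lin and Polini \cite[3.9, 3.11, 3.12]{LP} described the equations of $\R(I)$ and $\F(I)$ when $r=2$ or $d\ge d_1+d_2$. They also stated that both algebras are Koszul for $d\ge d_1+d_2$ \cite[3.13]{LP}.

When all the forms have the same degree $\delta$, the Koszul problem for $\F(I)$ is older. Conca, Herzog, Trung, and Valla \cite[6.10]{CHTV} considered the rings $k[(J^e)_{e\delta+c}]$, which for $e=1$ are the rings $\F(J_{\ge\delta+c})$. They proved that these rings are quadratic for $c\ge\delta/2$ and Koszul for $c\ge\delta(r-1)/r$, and they expected Koszulness for all $c\ge \delta/2$ \cite[p.~900]{CHTV}. For $r=3$ this was confirmed by Caviglia \cite{Ca} for the pinched Veronese, by Caviglia and Conca \cite{CC} for quadrics, and by Kumar \cite{Ku} for any $\delta$. To our knowledge the problem was open for every $r\ge4$.

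In Section~\ref{sec:eq} we write down the equations of both algebras with no restriction on $r$ or $d$. In Section~\ref{sec:rees} we prove that $\R(I)$ is Koszul exactly when $d\ge d_1+\dots+d_r-r+1$, which shows that the statement about $\R(I)$ in \cite[3.13]{LP} has to be corrected. For $\F(I)$ we lower the bound $d_1+d_2$ to $d_1+\frac{r-1}{r}d_2$.

Our main result, Theorem~\ref{main}, solves the problem of \cite{CHTV} in characteristic zero. For $0<c<\delta$ write $c=m(\delta-c)+s$ with $0\le s<\delta-c$. Then
\[
k[(J^e)_{e\delta+c}]\ \text{ is Koszul}\quad\Longleftrightarrow\quad s=0\ \text{ or }\ r\le m\Big\lceil\frac{\delta-c}{s}\Big\rceil+1 .
\]
The condition is necessary over every field. For instance, the forms of degree $8$ in a complete intersection of four quintics generate an algebra that is quadratic but not Koszul. The condition is not sufficient in characteristic two: for $n\ge 6$ the toric ring $k[x_i^2x_j\mid 1\le i,j\le n]$ is Koszul in characteristic zero and not in characteristic two. For unequal degrees, and in positive characteristic, we do not obtain a complete classification of the Koszul special fiber rings.

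The arguments in \cite{CHTV,CC,Ku} present the ring as a quotient of regularity at most one of a Koszul algebra, and so does Section~\ref{sec:rees}. For the main result we instead replace the ring by a differential graded algebra $E$ of Koszul cycles, whose multiplication does not depend on the regular sequence. We grade $E$ by internal degree minus homological degree. If the numerical condition holds, then $E$ is Koszul for this grading, as we show using vector bundles on $\mathbb P^{r-1}$. If it fails, then $E$ has an extra generator, which produces a nonlinear syzygy of $k$.

\section{The defining equations of the blowup algebras}\label{sec:eq}

As in \cite{LP}, we present the blowup algebras of $I$ as quotients of those of a direct sum of powers of the maximal ideal. The kernel can be read off from the Rees algebra of $J$, by means of a bigrading that will also be used in the next section.

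\begin{Assumptions}\label{setup}
Let $R=k[x_1,\dots,x_n]$, where $k$ is a field, and let $\m=(x_1,\dots,x_n)$. Let $J=(f_1,\dots,f_r)$, where $r\ge2$ and $f_1,\dots,f_r$ is a regular sequence of forms of degrees $d_1\ge\dots\ge d_r\ge1$. Fix $d\ge d_1$ and set
\[
I=J_{\ge d},\qquad a_l=d-d_l,\qquad M=\m^{a_1}\oplus\dots\oplus\m^{a_r}.
\]
We regard $\R(I)$ as a standard graded algebra, generated by $R_1$ and $I_dt$.
\end{Assumptions}

Bigrade $P=R[y_1,\dots,y_r]$ by $\deg x_i=(1,0)$ and $\deg y_l=(-a_l,1)$, and write $a\cdot\beta=\sum a_l\beta_l$. For a bigraded $P$-module $N$ set
\[
N_{[h]}=\bigoplus_j N_{(h,j)},\qquad N_{[\ge0]}=\bigoplus_{h\ge0}N_{[h]},
\]
where $N_{[h]}$ is graded by $j$. These functors are exact. We have $P_{[\ge0]}=\R(M)$ and $P_{[0]}=\F(M)$. Since $J$ is a complete intersection,
\[
\R(J)=P/(g_{ij}\mid i<j),\qquad g_{ij}=f_iy_j-f_jy_i .
\]
The element $g_{ij}$ has bidegree $(h_{ij},1)$, where $h_{ij}=d_i+d_j-d$. Moreover $\R(J)_{(h,j)}=(J^j)_{jd+h}$ and $I^j=\sum_{|\beta|=j}\m^{a\cdot\beta}f^\beta=(J^j)_{\ge jd}$. Therefore
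\begin{equation}\label{strands}
\R(I)=\R(J)_{[\ge0]},\qquad \F(I)=\R(J)_{[0]} .
\end{equation}

We recall the presentation of $\R(M)$. Let $T$ be the polynomial ring over $k$ in variables $T_{l,u}$, where $1\le l\le r$ and $u\in R$ is a monomial of degree $a_l$. Map $S=R\otimes_kT$ onto $\R(M)$ by $T_{l,u}\mapsto uy_l$. Let $B$ be the matrix with columns $(T_{l,x_1v},\dots,T_{l,x_nv})^{\rm tr}$, where $1\le l\le r$ and $v$ is a monomial of degree $a_l-1$. Let $C$ be obtained from $B$ by adding the column $(x_1,\dots,x_n)^{\rm tr}$. By \cite[2.4]{LP},
\[
\R(M)=S/I_2(C),\qquad \F(M)=T/I_2(B).
\]
(An index with $a_l=0$ contributes a free variable.) Each monomial of $\R(M)$ can be written as $u_0(u_1y_{l_1})\cdots(u_jy_{l_j})$ with monomials $u_i\in R$ and $\deg u_i=a_{l_i}$ for $i\geq 1$. It then lifts to $u_0T_{l_1,u_1}\cdots T_{l_j,u_j}$. For $g\in\R(M)$ we denote by $\widetilde g\in S$ any lift obtained term by term in this way.

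\begin{Definition}\label{gens}
For $h\in\mathbb Z$ let $\fa_h\subset k[y_1,\dots,y_r]$ be the ideal spanned by the monomials $y^\beta$ with $a\cdot\beta\ge h$. Define the finite sets
\begin{align*}
\cG&=\{x^\alpha y^\beta g_{ij}\mid i<j,\ y^\beta\text{ a minimal generator of }\fa_{h_{ij}},\ |\alpha|=a\cdot\beta-h_{ij}\},\\
\cG'&=\{y^\beta g_{ij}\mid i<j,\ a\cdot\beta<h_{ij},\ \beta_l=0\text{ whenever }a_l=0\}.
\end{align*}
\end{Definition}

\begin{Theorem}\label{equations}
With Assumptions~\ref{setup},
\[
\R(I)=S/\big(I_2(C)+(\widetilde g\mid g\in\cG\cup\cG')\big),\qquad
\F(I)=T/\big(I_2(B)+(\widetilde g\mid g\in\cG)\big).
\]
\end{Theorem}

\begin{proof}
By \eqref{strands}, the kernel $Q$ of $\R(M)\to\R(I)$ is spanned by the elements $x^\lambda y^\gamma g_{ij}$ with $|\lambda|\ge a\cdot\gamma-h_{ij}$. In particular it contains $\cG\cup\cG'$. Consider one of these spanning elements. If $a\cdot\gamma<h_{ij}$, it is an element of $\cG'$ times a monomial in the $x_i$ and in those $y_l$ with $a_l=0$, and this monomial lies in $\R(M)$. Otherwise $y^\gamma$ is divisible by a minimal generator $y^\beta$ of $\fa_{h_{ij}}$, and $x^\lambda$ has a divisor $x^\alpha$ of degree $a\cdot\beta-h_{ij}$. The quotient $x^{\lambda-\alpha}y^{\gamma-\beta}$ has first degree $|\lambda|-a\cdot\gamma+h_{ij}\ge0$, so it lies in $\R(M)$. Thus $\cG\cup\cG'$ generates $Q$. The elements of $\cG$ have first degree zero and those of $\cG'$ have positive first degree, so $\cG$ generates the ideal $Q_{[0]}$ of $\F(M)$.
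\end{proof}

For equal degrees, $N\mapsto N_{[0]}$ is a diagonal functor in the sense of \cite{CHTV}. Madsen \cite{Md} used a similar truncation to describe Rees algebras in two variables.

\begin{Remark}\label{stable}
Let $h>0$, and let $\epsilon$ be a positive integer that does not exceed any nonzero $a_l$. A minimal generator $y^\beta$ of $\fa_h$ involves only variables with $a_l>0$ and satisfies $(|\beta|-1)\epsilon<h$. Hence $\fa_h$ is generated in degrees at most $\lceil h/\epsilon\rceil$. It is strongly stable when the variables are ordered by decreasing $a_l$. The regularity of a stable ideal is its largest generator degree \cite{EK}, so $\reg\fa_h\le\lceil h/\epsilon\rceil$.
\end{Remark}

\begin{Corollary}\label{quadratic}
With Assumptions~\ref{setup}, let $d>d_1$. The largest degree of a minimal generator of the kernel of $\F(M)\to\F(I)$ is $\lceil d_2/(d-d_1)\rceil$. In particular, $\F(I)$ is a quadratic algebra if and only if $d\ge d_1+d_2/2$.
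\end{Corollary}

\begin{proof}
Set $\rho=\lceil d_2/a_1\rceil$. As $h_{ij}\le d_2-a_1$, Remark~\ref{stable} shows that the elements of $\cG$ have degree at most $\rho$. The substitution $y_1=1$, $y_2=\dots=y_r=0$ maps the degree $j$ part of $Q_{[0]}$ onto $(f_2,\dots,f_r)_{ja_1}$. This space lies in $(f_3,\dots,f_r)$ for $j<\rho$. For $j=\rho$ it does not, because it contains $f_2R_{\rho a_1-d_2}$ and $f_2$ is regular modulo $(f_3,\dots,f_r)$. So $Q_{[0]}$ is not generated in degrees less than $\rho$. The last assertion follows since $\F(M)$ is quadratic.
\end{proof}

\section{The Koszul property of the blowup algebras in arbitrary characteristic}\label{sec:rees}

The purpose of this section is to prove the following theorem.

\begin{Theorem}\label{rees}
With Assumptions~\ref{setup}, the following hold.
\begin{enumerate}
\item[(a)] $\R(I)$ is Koszul if and only if $d\ge d_1+\dots+d_r-r+1$.
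\item[(b)] $\F(I)$ is Koszul if $i(d-d_1)\ge d_2+\dots+d_i$ for $2\le i\le r$. In particular, it is Koszul if $d\ge d_1+\frac{r-1}{r}d_2$.
\end{enumerate}
\end{Theorem}

For equal degrees, part (b) is contained in \cite[6.10]{CHTV}, and our proof is a weighted version of the method of \cite[Section 6]{CHTV}.

For a graded left module $N$ over a connected graded $k$-algebra $F$, let $t_i(N)$ be the supremum of the degrees in which $\Tor_i^F(k,N)$ is nonzero, and let $\reg_FN=\sup_i(t_i(N)-i)$. An exact complex $\cdots\to X_1\to X_0\to N\to0$ of graded modules gives
\begin{equation}\label{ti}
t_i(N)\le\max_{0\le q\le i}t_{i-q}(X_q).
\end{equation}
We also use the following transfer result \cite[Lemma 2.1(3)]{CC}: if $F$ is a commutative Koszul algebra and $F'$ is a graded quotient ring with $\reg_FF'\le1$, then $F'$ is Koszul.

\begin{Lemma}\label{modules}
Let $P$ be bigraded as in Section~\ref{sec:eq}, using arbitrary integers $a_l\ge0$, and let $\epsilon$ be as in Remark~\ref{stable}. Then $F=P_{[0]}$ is Koszul and
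\[
\reg_F P_{[-h]}\le\max\{0,\lceil h/\epsilon\rceil\}\qquad\text{for all }h\in\mathbb Z.
\]
\end{Lemma}

\begin{proof}
Write $N_h=P_{[-h]}=\bigoplus_\beta R_{a\cdot\beta-h}\,y^\beta$, and let $\nu(h)$ be the asserted bound. We prove $t_i(N_h)\le i+\nu(h)$ for all $h$ by induction on $i$. The case $h=0$ is trivial, since $N_0=F$.

Let $h<0$. Then $N_h=(\m^{-h}P)_{[-h]}$. Extend the linear $R$-resolution of $\m^{-h}$ to $P$ and apply $(-)_{[-h]}$. We get a resolution of $N_h$ whose $q$-th term is a sum of copies of $N_q$. The term with $q=0$ is free and generated in degree zero. For $1\le q\le i$ the induction hypothesis gives $t_{i-q}(N_q)\le i-q+\nu(q)\le i$. Hence $t_i(N_h)\le i$ by \eqref{ti}.

Let $h>0$. Then $N_h=(\fa_hP)_{[-h]}$. Proceed in the same way with the minimal multigraded resolution of $\fa_h$. The $q$-th term is now a sum of modules $N_{h-a\cdot\gamma}(-|\gamma|)$, where $y^\gamma\in\fa_h$ and, by Remark~\ref{stable}, $|\gamma|\le q+\nu(h)$. As $h-a\cdot\gamma\le0$, the cases already treated and \eqref{ti} give $t_i(N_h)\le i+\nu(h)$.

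Finally, apply $(-)_{[0]}$ to the Koszul complex of the $y_l$ on $P$. This gives a resolution of $k$ whose $q$-th term is a sum of modules $N_h(-q)$ with $h\le0$. Thus $t_i(k)\le i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rees}]
The $g_{ij}$ are the maximal minors of the matrix with rows $(f_1,\dots,f_r)$ and $(y_1,\dots,y_r)$, and they generate an ideal of height $r-1$. Hence the Eagon--Northcott complex resolves $\R(J)$ over $P$. In position $q$, with $1\le q<r$, its basis elements have bidegrees $(h,v)$ where
\[
1\le v\le q,\qquad h=d_{l_1}+\dots+d_{l_{q+1}}-vd,\qquad l_1<\dots<l_{q+1}.
\]
Applying $(-)_{[0]}$ we obtain a resolution of $\R(J)_{[0]}$ by sums of the modules $P_{[-h]}(-v)$. Suppose that $\epsilon\le d$ is as in Remark~\ref{stable} and that
\begin{equation}\label{cond}
d_1+\dots+d_{q+1}\le d+\epsilon q\qquad\text{for }1\le q<r.
\end{equation}
Then $h\le\epsilon q-(v-1)d\le\epsilon(q+1-v)$, so $P_{[-h]}(-v)$ has regularity at most $q+1$ by Lemma~\ref{modules}. By \eqref{ti}, the ring $\R(J)_{[0]}$ has regularity at most one over $P_{[0]}$. It is therefore Koszul.

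The hypothesis of (b) forces $a_1>0$, and it is condition \eqref{cond} for $\epsilon=a_1$. This proves (b).

For (a), adjoin a variable $y_0$ of bidegree $(-1,1)$. By \eqref{strands},
\[
\R(J)[y_0]_{[0]}=\bigoplus_{h\ge0}\R(J)_{[h]}\,y_0^h\cong\R(I)
\]
as standard graded algebras. The argument above applies to $P[y_0]$ with $\epsilon=1$. Condition \eqref{cond} is then equivalent to $d\ge d_1+\dots+d_r-r+1$. Conversely, if $\R(I)$ is Koszul, then $I$ has a linear $R$-resolution by \cite[Corollary 3.6]{Bl}. Since $J/I$ vanishes in degrees $\ge d$, we conclude that $d\ge\reg_R J=d_1+\dots+d_r-r+1$.
\end{proof}

\begin{Remark}
In $k[x_1,x_2,x_3]$ the ideal $I=(x_1^3,x_2^3,x_3^3)_{\ge6}$ has $d=d_1+d_2$. It is $\m$-primary and does not contain $x_1^2x_2^2x_3^2$. So its resolution is not linear and $\R(I)$ is not Koszul, contrary to \cite[3.8, 3.13]{LP}. The assertion about $\F(I)$ for $d\ge d_1+d_2$ in \cite[3.13]{LP} is true by Theorem~\ref{rees}(b). The only result of \cite{LP} that we use is the presentation of the blowup algebras of $M$.
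\end{Remark}

\section{The special fiber rings for forms of equal degree}\label{sec:fiber}

We now decide when the special fiber ring is Koszul, for forms of one degree. Truncations of powers of $J$ require no extra work, so we include them. The section ends with the behavior in characteristic two.

\begin{Assumptions}\label{equal}
Let $R$ and $J$ be as in Assumptions~\ref{setup}, with $d_1=\dots=d_r=\delta$. Let $e\ge1$ and $0<c<\delta$ be integers, and set
\[
A=k[(J^e)_{e\delta+c}]=\bigoplus_{j\ge0}(J^{ej})_{(e\delta+c)j}.
\]
Thus $A=\F(J_{\ge\delta+c})$ if $e=1$. Write
\[
b=\delta-c,\qquad c=mb+s\quad\text{with integers }m\ge0,\ 0\le s<b .
\]
If $s>0$, set $\ell=\lceil b/s\rceil$, and notice that $\ell\ge2$.
\end{Assumptions}

The excluded values of $c$ give Koszul rings: for $c=0$ the ring $A$ is a Veronese subring of a polynomial ring, and for $c\ge\delta$ one applies \cite[6.10]{CHTV}.

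\begin{Theorem}\label{main}
With Assumptions~\ref{equal}, the following hold.
\begin{enumerate}
\item[(a)] If $s>0$ and $r\ge m\ell+2$, then $\Tor^A_{m\ell+2}(k,k)_{m\ell+\ell+1}\ne0$. In particular, $A$ is not Koszul.
\item[(b)] If $\operatorname{char}k=0$, then $A$ is Koszul in all other cases, that is, if $s=0$ or $r\le m\ell+1$.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $J$ be a complete intersection of $r\ge4$ quintics over any field, and let $A=\F(J_{\ge8})$. Here $c=3$, $b=2$, $m=s=1$, and $\ell=2$. The ring $A$ is quadratic by Corollary~\ref{quadratic}, but $\Tor_4^A(k,k)_5\neq0$.

For four forms of degree $10$ in characteristic zero, $\F(J_{\ge d})$ is Koszul for $d=15$ and for $d\ge17$, but not for $d=16$.
\end{Example}

The proof needs some preparation. We first construct a differential graded model of $A$. Let
\[
K=\textstyle\bigwedge(\theta_1,\dots,\theta_r)\otimes_k k[y_1,\dots,y_r],\qquad \partial(\theta_i)=y_i,
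\]
be the Koszul complex of $y_1,\dots,y_r$. Write $K_{p,j}$ for its part of degree $p$ in the $\theta_i$ and degree $j$ in the $y_i$, and let $Z=\bigoplus Z_{p,j}$ be the subalgebra of cycles. We have $Z_{0,0}=k$ and $Z_{p,0}=0$ for $p>0$. For $j\ge1$ we have $Z_{p,j}=\partial K_{p+1,j-1}$, which is nonzero exactly when $0\le p\le r-1$.

The $R[y_1,\dots,y_r]$-linear derivation $\partial_f$ of $R\otimes_kK$ with $\partial_f(\theta_i)=f_i$ anticommutes with $\partial$. It therefore makes $R\otimes_kZ$ a differential graded algebra.

\begin{Definition}\label{model}
Let $E$ be the differential graded subalgebra of $(R\otimes_kZ,\partial_f)$ with components
\[
E_{j,p}=R_{cj-\delta p}\otimes_k Z_{p,ej}.
\]
We call $j$ the \emph{degree}, $p$ the \emph{exterior degree}, and $w=j-p$ the \emph{weight} of $E_{j,p}$. Let $E'\subset E$ be the subalgebra formed by the components with $p\le mw$. Set
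\[
H(i,p,j)=\Tor^E_i(k,k)_{j,p},
\]
where Tor is taken over the bigraded associative algebra $E$, ignoring the differential.
\end{Definition}

Notice that $cj-\delta p=cw-bp$. Hence for $j\ge1$,
\begin{equation}\label{support}
E_{j,p}\ne0\quad\Longleftrightarrow\quad 0\le p\le r-1\ \text{ and }\ p\le mw+\lfloor sw/b\rfloor .
\end{equation}
In particular $E=k\oplus E_+$, where all nonzero components of $E_+$ have positive degree and positive weight.

\begin{Lemma}\label{ss}
For each $j$ there is a spectral sequence with first page $H(i,p,j)$ converging to $\Tor^A_{i+p}(k,k)_j$. Its differential on page $q\ge1$ goes from position $(i,p)$ to position $(i+q-1,p-q)$.
\end{Lemma}

\begin{proof}
The complex $L^j=(R\otimes_kZ_{\bullet,j},\partial_f)$ is the Buchsbaum--Eisenbud resolution of $J^j$ \cite{BE}. We recall why it is a resolution. Up to the sign of a differential, there is an exact sequence of complexes
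\[
0\lto L^j_\bullet\lto (R\otimes_kK_{\bullet,j},\partial_f)\stackrel{\partial}{\lto}L^{j+1}_{\bullet-1}\lto0 .
\]
The middle term is a sum of copies of the Koszul complex of $f_1,\dots,f_r$, so the connecting maps $H_p(L^{j+1})\to H_p(L^j)$ are injective for all $p\ge0$. For $p=0$ the connecting map sends the class of $y_iy^\beta$ to that of $f_iy^\beta$. As $L^0=R$, it follows that $H_p(L^j)=0$ for $p>0$ and that $y_i\mapsto f_i$ identifies $H_0(L^j)$ with $J^j$.

The complex $E_{j,\bullet}$ is a graded strand of $L^{ej}$. Hence $y_i\mapsto f_i$, $\theta_i\mapsto0$ defines a quasi-isomorphism of algebras $E\to A$. Consider the bar complex
\begin{equation}\label{bar}
\cdots\lto E_+^{\otimes3}\lto E_+^{\otimes2}\lto E_+\lto k .
\end{equation}
Its maps are alternating sums of multiplications of adjacent factors, so they commute with the differentials induced by $\partial_f$. Thus \eqref{bar} is a double complex, and it is finite dimensional in each degree $j$. By the K\"unneth formula the maps $E_+^{\otimes i}\to A_+^{\otimes i}$ are quasi-isomorphisms, so the total complex computes $\Tor^A(k,k)$. Filtering by exterior degree gives the spectral sequence.
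\end{proof}

This is a spectral sequence of Eilenberg--Moore type. Sam, VandeBogert, and Weyman \cite{SVW} recently controlled such a sequence for determinantal rings by proving that the Tor algebra is Koszul for its strand grading. The weight plays a similar role here, and the key step is the next result.

\begin{Proposition}\label{key}
If $\operatorname{char}k=0$, then the associative algebra $E'$, graded by weight, is Koszul.
\end{Proposition}

We will realize $E'$ as the algebra of global sections of a sheaf of algebras on $\mathbb P^{r-1}$. The next lemma treats the fibers of this sheaf.

\begin{Lemma}\label{fiber}
Let $U$ be a finite dimensional vector space. The subalgebra
\[
G=\bigoplus_{w\ge0}G_w\subset R\otimes_k{\textstyle\bigwedge} U,\qquad G_w=\bigoplus_{0\le p\le mw}R_{cw-bp}\otimes_k{\textstyle\bigwedge^{p}}U,
\]
graded by $w$, is Koszul.
\end{Lemma}

\begin{proof}
Fix a basis $u_1,u_2,\dots$ of $U$. Then $G_w$ has a basis of monomials $u_\tau x_\sigma$, where $\tau$ is a strictly increasing sequence of indices of length $|\tau|\le mw$, and $\sigma$ is a weakly increasing sequence of length $cw-b|\tau|$. Call the monomials of $G_1$ \emph{letters}. Order them first by decreasing $|\tau|$, then lexicographically by $\tau$, and then lexicographically by $\sigma$.

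Call a word $(u_{\tau_1}x_{\sigma_1})\cdots(u_{\tau_w}x_{\sigma_w})$ \emph{standard} if the concatenation $\tau_1\cdots\tau_w$ is strictly increasing, the concatenation $\sigma_1\cdots\sigma_w$ is weakly increasing, and $\tau_{i+1}$ is empty whenever $|\tau_i|<m$. Each monomial $u_\tau x_\sigma$ of $G_w$ is the product of exactly one standard word. Indeed, one has to cut $\tau$ from the left into $w$ blocks of length at most $m$, each as long as possible, and then cut $\sigma$ into blocks of lengths $c-b|\tau_i|\ge0$. For $w\geq 1$, the first letter of this word is the smallest letter that divides $u_\tau x_\sigma$ in $R\otimes_k\bigwedge U$.

A word is standard as soon as all its pairs of adjacent letters are standard. For then $|\tau_i|$ weakly decreases and $|\sigma_i|$ weakly increases with $i$, so that in neither concatenation does an empty block lie between two nonempty ones. If a pair of letters $zz'$ is not standard, then in $G$ either $zz'=0$, or $zz'=\pm vv'$ with $vv'$ standard. In the second case $v\le z$, and in fact $v<z$, since $v=z$ would force $v'=z'$.

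These quadratic relations rewrite every nonstandard word as zero or, up to sign, as a lexicographically smaller word. Since the standard words form a basis of $G$, the relations are a Gr\"obner basis of the defining ideal of $G$ in the free associative algebra on the letters. In other words, $G$ has a Poincar\'e--Birkhoff--Witt basis. Such an algebra is Koszul by Priddy's theorem (\cite[5.3]{Pr}, \cite[Chapter 4, 3.1]{PP}).
\end{proof}

To pass to global sections we use kernel bundles, a technique that goes back to Lazarsfeld; see \cite{Pa,He} for section rings of line bundles. Recall that a coherent sheaf $\cE$ on a projective space is \emph{$v$-regular} if $H^i(\cE(v-i))=0$ for all $i>0$. A $v$-regular sheaf is $(v+1)$-regular. A $0$-regular sheaf is globally generated and has no higher cohomology. The tensor product of a $v$-regular and a $v'$-regular vector bundle is $(v+v')$-regular. See \cite[1.8.3, 1.8.9]{La}.

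\begin{Lemma}\label{global}
Let $\cA=\bigoplus_{w\ge0}\cA_w$ be a sheaf of graded associative $\cO$-algebras on $\mathbb P^{r-1}$ with $\cA_0=\cO$. Suppose that there is an exact complex of graded left $\cA$-modules
\begin{equation}\label{priddy}
\cdots\lto\cA\otimes\cW_2\lto\cA\otimes\cW_1\lto\cA_+\lto0,
\end{equation}
where $\cW_q$ is placed in degree $q$. If $\cA_q$ and $\cW_q$ are $(-1)$-regular vector bundles for all $q\ge1$, then $D=\bigoplus_wH^0(\cA_w)$ is Koszul.
\end{Lemma}

\begin{proof}
For a vector bundle $\cE$ consider the graded left $D$-modules
\[
\Gamma(\cE)=\bigoplus_{w\ge0}H^0(\cA_w\otimes\cE),\qquad \Gamma_+(\cE)=\bigoplus_{w\ge1}H^0(\cA_w\otimes\cE).
\]
We prove the following two statements for all $i\ge0$:
\begin{enumerate}
\item[$(1_i)$] $t_i(\Gamma(\cE))\le i$ for every $0$-regular vector bundle $\cE$;
\item[$(2_i)$] $t_i(\Gamma_+(\cK))\le i+1$ for every $1$-regular vector bundle $\cK$.
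\end{enumerate}
The lemma follows from the statements $(2_i)$, since $D_+=\Gamma_+(\cO)$.

Let $\cE$ be $0$-regular and define a vector bundle $\cK$ by the exact sequence
\[
0\lto\cK\lto H^0(\cE)\otimes\cO\lto\cE\lto0 .
\]
Then $H^0(\cK)=H^1(\cK)=0$. For $i\ge2$ we have $H^i(\cK(1-i))=0$, because $H^{i-1}(\cE(1-i))$ and $H^i(\cO(1-i))$ vanish. So $\cK$ is $1$-regular. Hence $\cA_w\otimes\cK$ is $1$-regular and has no $H^1$, for all $w\ge0$. We obtain an exact sequence
\[
0\lto\Gamma_+(\cK)\lto D\otimes_kH^0(\cE)\lto\Gamma(\cE)\lto0 .
\]
It proves $(1_0)$, and it shows that $(2_i)$ implies $(1_{i+1})$.

Now let $\cK$ be any $1$-regular vector bundle and tensor \eqref{priddy} with $\cK$. In degree $w$ we get a bounded exact complex, whose terms $\cA_{w-q}\otimes\cW_q\otimes\cK$ and $(\cA_+)_w\otimes\cK$ are $0$-regular. It therefore stays exact after taking global sections. This gives an exact complex of graded $D$-modules
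\[
\cdots\lto\Gamma(\cW_2\otimes\cK)(-2)\lto\Gamma(\cW_1\otimes\cK)(-1)\lto\Gamma_+(\cK)\lto0 .
\]
Each $\cW_q\otimes\cK$ is $0$-regular. By \eqref{ti}, the statements $(1_0),\dots,(1_i)$ imply $(2_i)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $G$ be as in Lemma~\ref{fiber}, with $\dim U=r-1$. Set $W_1=G_1$, let $W_2$ be the kernel of $G_1\otimes G_1\to G_2$, and for $q>2$ let
\[
W_q=\bigcap_{i=0}^{q-2} G_1^{\otimes i}\otimes W_2\otimes G_1^{\otimes(q-2-i)}\subset G_1^{\otimes q}.
\]
Since $G$ is Koszul, its Koszul complex
\begin{equation}\label{kos}
\cdots\lto G\otimes W_2\lto G\otimes W_1\lto G_+\lto0
\end{equation}
is exact \cite[Chapter 2, Section 3]{PP}. The group $GL(U)$ acts on $G$ by graded automorphisms, and \eqref{kos} is equivariant.

Let $\Omega$ be the cotangent bundle of $\mathbb P^{r-1}=\operatorname{Proj}k[y_1,\dots,y_r]$, and set $\cN=\Omega(e+1)$. This bundle has rank $r-1$. By the Euler sequence $\Omega(1)$ is $1$-regular, so $\cN$ is $0$-regular. The transition functions of $\cN$ associate to each finite dimensional rational representation $X$ of $GL(U)$ a vector bundle $X(\cN)$, with $U(\cN)=\cN$. This construction is exact and commutes with tensor products. Set
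\[
\cA_w=G_w(\cN)\otimes\cO(ew),\qquad \cW_q=W_q(\cN)\otimes\cO(eq).
\]
Then $\cA=\bigoplus\cA_w$ is a sheaf of graded algebras, and \eqref{kos} yields an exact complex \eqref{priddy}.

The representations $G_q$ and $W_q$ are polynomial. As $\operatorname{char}k=0$, they are direct summands of finite direct sums of tensor powers $U^{\otimes v}$ with $v\ge0$. Each $\cN^{\otimes v}$ is $0$-regular, hence so are $G_q(\cN)$ and $W_q(\cN)$. Thus $\cA_q$ and $\cW_q$ are $(-1)$-regular for $q\ge1$, and $\bigoplus_wH^0(\cA_w)$ is Koszul by Lemma~\ref{global}.

It remains to identify this algebra. We have
\[
\cA_w=\bigoplus_{0\le p\le mw}R_{cw-bp}\otimes_k{\textstyle\bigwedge^{p}}\big(\Omega(1)\big)\otimes\cO\big(e(p+w)\big).
\]
The Euler sequence identifies $\bigwedge(\Omega(1))$ with the subalgebra of $\bigwedge(\theta_1,\dots,\theta_r)\otimes\cO$ annihilated by $\partial$. Therefore $H^0\big(\bigwedge^p(\Omega(1))\otimes\cO(ej)\big)=Z_{p,ej}$, compatibly with products. Taking $j=p+w$ we obtain $\bigoplus_wH^0(\cA_w)=E'$.
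\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(b) We claim that $E=E'$. If $s=0$, this is immediate from \eqref{support}. If $s>0$, then \eqref{support} shows that a nonzero component of $E$ outside $E'$ has $\lfloor sw/b\rfloor\geq 1$, and hence satisfies
\begin{equation}\label{outside}
w\ge\ell\qquad\text{and}\qquad m\ell+1\le p\le r-1 .
\end{equation}
This is impossible if $r\le m\ell+1$, and the claim follows. By Proposition~\ref{key}, $H(i,p,j)=0$ unless $i=j-p$. Now Lemma~\ref{ss} shows that $A$ is Koszul.

(a) First assume $\operatorname{char}k=0$. Set $p_0=m\ell+1$ and $j_0=p_0+\ell$. The component $E_{j_0,p_0}$ has weight $\ell$. It is nonzero by \eqref{support}, and it lies outside $E'$. By \eqref{outside}, the algebras $E$ and $E'$ agree in weights less than $\ell$. So a product of weight $\ell$ of two homogeneous elements of $E_+$ lies in $E'$. Since $\Tor_1^E(k,k)=E_+/E_+^2$, it follows that
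\[
H(1,p_0,j_0)=E_{j_0,p_0}\ne0 .
\]

We show that this term survives in the spectral sequence of Lemma~\ref{ss}. A differential that arrives at it starts in degree $j_0$ and exterior degree $p>p_0$, hence in a weight $w<\ell$. In such a weight the bar complex \eqref{bar} involves only $E'$, so it vanishes in exterior degrees greater than $mw$. As $p>p_0>mw$, the source is zero.

The differential that leaves the term on page $q$ ends in a subquotient of $H(q,p_0-q,j_0)$. By \eqref{outside}, the bar complexes of $E$ and $E'$ agree in exterior degrees less than $p_0$. Thus $H(q,p_0-q,j_0)$ is a component of $\Tor_q^{E'}(k,k)$ of weight $\ell+q\neq q$, and it vanishes by Proposition~\ref{key}. We conclude that $\Tor^A_{p_0+1}(k,k)_{j_0}\ne0$. Since $\ell\ge2$, we have $j_0>p_0+1$, and $A$ is not Koszul.

Now let $k$ have positive characteristic. Choose a discrete valuation ring $V$ with residue field $k$ and fraction field $k'$ of characteristic zero \cite[29.1]{Ma}. Lift the $f_i$ to forms of degree $\delta$ over $V$. For a complex of finite free $V$-modules, each homology space over $k'$ has dimension at most that of the corresponding space over $k$. Applied to the graded strands of the Koszul complex, this shows that the lifts form a regular sequence over $k'$.

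The strands of $(K,\partial)$ of positive total degree are split exact over $\mathbb Z$, so the modules $Z_{p,j}$ are free over $\mathbb Z$ and commute with base change. Hence the degree $j_0$ part of the total complex of \eqref{bar} can be formed over $V$. It is a complex of finite free $V$-modules whose fibers over $k'$ and $k$ are the corresponding complexes for these two fields. Its homology in position $p_0+1$ is nonzero over $k'$ by the first part of the proof. It is therefore nonzero over $k$.
\end{proof}

The theorem determines the best possible constant in a bound of the type given in \cite[6.10]{CHTV}.

\begin{Corollary}\label{threshold}
With Assumptions~\ref{equal}, let $\operatorname{char}k=0$ and $\mu=\lfloor r/2\rfloor$. Then $A$ is Koszul whenever $c\ge\frac{\mu}{\mu+1}\delta$. For each $r$, the constant $\frac{\mu}{\mu+1}$ cannot be replaced by a smaller one that is independent of $\delta$.
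\end{Corollary}

\begin{proof}
The inequality means that $m\ge\mu$. If $s>0$, it gives $m\ell+1\ge2\mu+1\ge r$. So Theorem~\ref{main}(b) applies. On the other hand, if $\mu-\frac12\le c/b<\mu$, then $m=\mu-1$ and $\ell=2$. Thus $m\ell+2=2\mu\le r$, and $A$ is not Koszul by Theorem~\ref{main}(a). Such pairs $(c,\delta)$ have $c/\delta$ arbitrarily close to $\frac{\mu}{\mu+1}$.
\end{proof}

Finally, we show that the hypothesis on the characteristic in Theorem~\ref{main}(b) cannot be dropped.

\begin{Theorem}\label{two}
With Assumptions~\ref{equal}, let $e=1$, $\delta=2c$, and $r\ge6$. If $\operatorname{char}k=0$, then $A$ is Koszul. If $\operatorname{char}k=2$, then $\Tor_3^A(k,k)_4\ne0$. In particular, for $n\ge6$ the Koszul property of the toric ring $k[x_i^2x_j\mid1\le i,j\le n]$ depends on the field.
\end{Theorem}

\begin{proof}
Since $s=0$, the first assertion follows from Theorem~\ref{main}(b). Let $\operatorname{char}k=2$. We have $E_{j,p}=R_{c(j-2p)}\otimes_kZ_{p,j}$, so $2p\le j$ throughout the bar complex \eqref{bar}. It follows that
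\[
H(1,2,4)=Z_{2,4}/(Z_{1,2}\cdot Z_{1,2}),
\]
and that no nonzero differential of the spectral sequence arrives at this term. The differentials that leave it end in subquotients of $H(1,1,4)$ and $H(2,0,4)$. The first of these vanishes because $E_{4,1}=E_{1,0}\cdot E_{3,1}$. The second vanishes because $\bigoplus_jE_{j,0}=\F(M)$ is Koszul by Lemma~\ref{modules}. It remains to prove that $Z_{2,4}\ne Z_{1,2}\cdot Z_{1,2}$.

Give both $\theta_i$ and $y_i$ the $i$-th unit vector of $\mathbb Z^r$ as multidegree. For $z\in K_{2,4}$ let $\eta(z)$ be the sum of the coefficients of the monomials of multidegree $\omega=(1,1,1,1,1,1,0,\dots,0)$. No signs are involved, as the characteristic is two. Let $z,z'\in Z_{1,2}$ be multihomogeneous elements whose multidegrees add up to $\omega$. Then
\[
z=\sum_{i\in\tau}\lambda_i\theta_i\prod_{l\in\tau\setminus\{i\}}y_l,\qquad
z'=\sum_{i\in\tau'}\lambda'_i\theta_i\prod_{l\in\tau'\setminus\{i\}}y_l
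\]
for disjoint sets $\tau,\tau'$ with three elements each. The equation $\partial z=0$ says that $\sum\lambda_i=0$. Hence $\eta(zz')=(\sum\lambda_i)(\sum\lambda_i')=0$, and $\eta$ vanishes on $Z_{1,2}\cdot Z_{1,2}$. But $\partial(\theta_1\theta_2\theta_3)\,y_4y_5y_6$ lies in $Z_{2,4}$, and $\eta$ takes the value $3=1$ on it.

The last assertion is the case $J=(x_1^2,\dots,x_n^2)$ and $c=1$.
\end{proof}

\end{document}
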